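# Discrete time crystals that outlive Floquet-Bloch scars

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cluster of $N$ bosons on a driven trimerized kagome lattice forms Floquet-Bloch scars, whose $2\pi/3$ level spacing has been argued to survive all orders in the intertrimer hopping $\lambda$. We prove that it survives through order $N-1$ and generically fails at order $N$. We then extend the time crystal to finite filling. At any filling, a smooth ramp from a Fock state of clusters gives period tripling for a time exponential in $N$. For large $N$, a suitable periodic array pins itself and oscillates for at least $\lambda^{-cN^{3/2}}$ periods, far longer than an isolated cluster. The lifetime bounds are uniform in the lattice size and need no restriction on site occupations.

*Introduction* — A periodically driven system can respond at a multiple of the driving period and keep doing so when perturbed. In such a discrete time crystal (DTC), Floquet levels shift under perturbations while their spacing stays fixed [1]. Huang, Leung, Stamper-Kurn and Liu [2] proposed a way to obtain this spectral pairing without disorder. For $N$ bosons on one site of a driven trimerized kagome lattice, they found three Floquet-Bloch scars (FBS) in each momentum sector. Their main result is an argument that the FBS spacing is unchanged at every order of perturbation theory. At finite filling they gave a heuristic estimate and semiclassical simulations, in which nearby clusters shorten the lifetime.

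Later pairing theories concern spin chains, and their stated ranges of validity are $L\lesssim\lambda^{-2}$ [3] and $L\lesssim\lambda^{-1}$ [4]. Prethermalization theorems [5,6] reach the thermodynamic limit, but they assume bounded local terms, and the charges they conserve do not by themselves fix a boson pattern. For the static Bose-Hubbard model, known results include the slow tunneling of a cluster [7], the interaction and mutual localization of a few clusters [8], and slow transport at high density [9]. The idea that heavy particles can localize one another goes back to Ref. [10]. We know of no rigorous lifetime bound for the FBS time crystal at finite filling.

In this Letter we first find the exact order at which FBS pairing fails, which corrects the all-orders statement of Ref. [2]. We then establish the DTC at arbitrary filling in the thermodynamic limit. Finally, we show that a finite density of clusters can be more rigid than a single one. All proofs are in the Supplemental Materials (SM).

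*Model and phenomena* — Sites are $x=(\mathbf c,\mu)$, with $\mu\in\mathbb Z_3$ and $\mathbf c$ a cell of an $L\times L$ triangular torus, $L\ge3$. The Bravais vectors are $\mathbf e_1,\mathbf e_2$, and $\mathbf e_0=0$. The Floquet operator of Ref. [2] is

$$U=e^{-i(2\phi Q+\sum_x\theta_{\mu(x)}n_x)}\,e^{-i(H_0+\lambda H')},\qquad Q=\tfrac12\sum_x n_x(n_x-1),\tag{1}$$

$$H_0=i\phi_1\sum_{\mathbf c,\mu\ne\nu}f_{\mu\nu}\psi^\dagger_{\mathbf c\mu}\psi_{\mathbf c\nu},\qquad H'=i\phi_1\sum_{\mathbf c,\mu\ne\nu}f_{\mu\nu}\psi^\dagger_{\mathbf c+\mathbf e_\mu,\mu}\psi_{\mathbf c+\mathbf e_\nu,\nu}.$$

Here $f_{\nu\pm1,\nu}=\pm1$, $\phi_1=2\pi/3\sqrt3$, $\sum_\mu\theta_\mu=0$ and $\lambda>0$. Our $\phi$ is $\phi_2$ of Ref. [2], and we take $\phi/\pi$ irrational.

At $\lambda=0$ we have $U_0=Xe^{-2i\phi Q}$, with $X^3=1$ and $[X,Q]=0$. Up to phases, $X$ permutes Fock states by the rotation $R:(\mathbf c,\mu)\mapsto(\mathbf c,\mu+1)$. A *cluster* is a site holding $N\ge2$ bosons. With $\omega=e^{2\pi i/3}$, the unperturbed FBS are the one-cluster states of momentum $\mathbf k$ and $X=\omega^{-\ell}$.

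For $x\neq y$, let $|x-y|$ be the graph distance between their cells, or $1$ if they share a cell. The Fock state $|S\rangle$ has a cluster on each site of a set $S$ and is otherwise empty. We write $p_x(t)$ for the probability that site $R^tx$ holds exactly $N$ bosons after $t$ periods. If $S$ lies in sublattice $0$, at least a fraction $\min_{x\in S}p_x(t)$ of the bosons is on average in sublattice $t$ mod $3$. Thus $p_x(t)\approx1$ certifies period tripling.

For an expansion to order $K$, the small parameter is

$$\epsilon=C_0\Delta^2K^4\lambda,\qquad \Delta=\sum_{\substack{|q|\le3K^2,\ j\in\mathbb Z_3\\(q,j)\ne(0,0)}}\frac1{|1-\omega^je^{2i\phi q}|},\tag{2}$$

where $C_0$ is an absolute constant. For almost every $\phi$, the points $\omega^je^{2i\phi q}$ are separated by at least $c_\phi K^{-9/4}$. Hence $\Delta\le C_\phi K^{5/2}$ and $\epsilon\le C'_\phi K^9\lambda$.

*Analytical results for FBS* — We begin with one cluster.

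**Theorem 1.** Let $\lambda$ be small, depending on $N$ and $\phi$ but not on $L$. Each $N$-boson momentum sector contains three eigenstates within $O(\lambda)$ of the unperturbed FBS. Their eigenvalues $e^{-iE_\ell(\mathbf k)}$ satisfy, uniformly in $L$,

$$E_\ell(\mathbf k)=\frac{2\pi\ell}3+e(\lambda)+\lambda^N\delta_\ell(\mathbf k)+O(\lambda^{N+1}),\tag{3}$$

with $e(\lambda)$ independent of $\ell$ and $\mathbf k$. The mean-square splitting

$$\Gamma^2=\frac1{3L^2}\sum_{\mathbf k,\ell}\big[\delta_{\ell+1}(\mathbf k)-\delta_\ell(\mathbf k)\big]^2$$

is independent of $L$. For each $\theta$ it is positive for all but finitely many $\phi$ mod $\pi$. It is also positive whenever $\phi\neq0$ and the $\theta_\mu$ are rational.

The last case includes the parameters of Ref. [2]. The argument there keeps the most occupied site fixed along every perturbative path. A path of $N$ hops can instead carry the whole cluster to another sublattice, and it then returns to the same Bloch state with an $\ell$-dependent phase.

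Starting from one cluster, the modulus of $N^{-1}\sum_x\omega^{\mu(x)}\langle n_x\rangle$ at $t=\lfloor u\lambda^{-N}\rfloor$ tends to $1-\Gamma^2u^2/2+O(u^3)$ as $\lambda\to0$. The FBS oscillation therefore starts to dephase after about $\lambda^{-N}$ periods, however large the lattice is.

*Analytical results at finite filling* — Several clusters can break up resonantly, because $Q$ lost by splitting one can be regained by transferring bosons to another. Lemma 2 of the SM shows that, for clusters a distance $s$ apart, this takes at least $\kappa s$ hops, where

$$\kappa=\sqrt{N-\tfrac34}-\tfrac12,\qquad\text{that is,}\qquad \kappa^2+\kappa+1=N.$$

To prepare a state, we switch on the weak bonds over any number $t_0\ge1/\lambda$ of periods:

$$\lambda_t=\lambda\,g(\min\{t/t_0,1\}),\qquad g(\sigma)\propto\int_0^\sigma[v(1-v)]^Kdv,\qquad g(1)=1.\tag{4}$$

The drive is strictly periodic after $t_0$.

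**Theorem 2.** Take $K=3N$. Let $S$ be any set of sites at mutual distances at least $s\ge1$, and evolve $|S\rangle$ with the ramp (4). For every integer $0\le r<s/2$, every $x\in S$, and all $L$ and $t$,

$$1-p_x(t)\le C\big[\epsilon+(t\epsilon^\alpha)^2\big],\qquad \alpha=\min\Big\{\frac{r+1}{r+3}N,\ \frac{(s-2r)\kappa}3\Big\},\tag{5}$$

where $C$ is an absolute constant. With other constants, this also holds for any Hermitian one-body $H'$ having bounded matrix elements that connect only equal or adjacent cells.

A periodic pattern of spacing $s$ has $\bar n=N/s^2$ bosons per cell. Taking $r\approx N^{1/4}$ at fixed $\bar n$ gives

$$\alpha/N\to\min\{1,\,1/(3\sqrt{\bar n})\}\qquad(N\to\infty).$$

For $\bar n\le1/9$ the exponent thus approaches the single-cluster value $N$. By Theorem 1, no bound valid for all patterns can exceed that value.

One may also choose $N=\lfloor\lambda^{-1/10}\rfloor$. For almost every $\phi$, at any fixed filling and small $\lambda$, Eq. (5) then gives $p_x(t)\ge1-O(\lambda^{1/10})$ for all $t\le\exp(\lambda^{-1/10})$.

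A well-chosen pattern does better than one cluster. Clusters a distance $s$ apart interact at order $\lambda^{2s}$. When $2s$ is well below $N$, this interaction detunes the tunneling found in Theorem 1.

**Theorem 3.** Let $N\ge400$, let $s\le N/5$ be a multiple of $3$, and let $S$ consist of the sublattice-$0$ sites in the cells $s\mathbb Z\mathbf e_1+s\mathbb Z\mathbf e_2$. Put

$$\beta=\tfrac13s(\sqrt N-11).$$

For almost every $(\phi,\theta)$ there are $\lambda_0,L_0,C$ such that the following holds for all $\lambda<\lambda_0$ and all multiples $L\ge L_0$ of $s$.

(a) There is a state, obtained from $|S\rangle$ by two unitaries with finite-range generators of local strength $O(\lambda)$, whose evolution under $U$ obeys

$$1-p_x(t)\le C\big[\lambda+(t\lambda^\beta)^3\big]\qquad\text{for all }x\in S\text{ and all }t.\tag{6}$$

(b) There are three orthonormal combinations $\Psi_\ell$ of the dressed pattern and its two rotations, and a real $E$, such that

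$$\big\|\big(U-e^{-i(E+2\pi\ell/3)}\big)\Psi_\ell\big\|\le CL^2\lambda^{3\beta}.\tag{7}$$

For $s\approx N/5$ and large $N$, the pairing (7) holds to order about $N^{3/2}/5$, and the lifetime exponent is about $N^{3/2}/15$. Both exceed the value $N$ for FBS.

*Experimental relevance* — Theorem 2 needs only a Fock state, a ramp of the weak bonds and site-resolved detection. Our constants are not optimized, and we make no quantitative claim at $N=5$, $\lambda=0.1$. Theorem 3 concerns $\lambda\to0$ at fixed large $N$. The finite-filling results are lower bounds on the lifetime of ramped or dressed states. They do not cover a sudden quench from a bare Fock state.

*Conclusion* — Three orders in $\lambda$ govern this DTC. Clusters tunnel at order $N$, interact at order $2s$, and cannot break up before order $\kappa s$. The first limits the FBS. The second can suppress the first, and the oscillation is then protected on a scale set by the third. Matching upper bounds at finite filling remain open.

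---

# Supplemental materials

Our tools adapt prethermal normal forms [5,6], many-body adiabatic expansions [11], local Schrieffer-Wolff transformations [12], and weighted particle-number estimates [13]. The reduction of a local observable to a light-cone volume follows Ref. [5].

Throughout, $K\ge3N$ and $\epsilon\le1/2$. In Secs. S-1, S-2, S-3 and S-5, the constants $C,c$ depend only on a bound for the matrix elements of $H'$. The system $\Lambda$ is the torus, or any set of its cells with $H'$ restricted to that set.

## S-1. Floquet normal form

### A. Preliminary: local terms

Factor $U=U_0W$, where

$$W=\mathcal T e^{-i\lambda\int_0^1H(u)du},\qquad H(u)=e^{iuH_0}H'e^{-iuH_0}=\sum_bH_b(u).$$

Each $b$ is a cell or a pair of adjacent cells. If $N_b$ is its boson number, then $H_b$ has norm at most $CN_b$ in each sector. Define $\tilde H$ and $\tilde W$ by replacing $H_b$ with $H_b\mathbf 1(N_b\le3K)$. This cutoff is removed in part C.

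For configurations $\eta,\eta'$, let $\operatorname{dist}(\eta,\eta')$ be the least total distance that bosons must travel to turn one into the other. A *term of order $k$* is a bounded, number-conserving operator on a connected set $Z$ of at most $k+1$ cells. We require that it annihilate the vacuum of $Z$, and that it connect only configurations with

$$\operatorname{dist}(\eta,\eta')\le k,\qquad |Q(\eta)-Q(\eta')|\le3Kk.$$

The terms of $\tilde H$ have order $1$, and orders add under commutators.

Every term splits into components $B^{(q,j)}$ with $[Q,B^{(q,j)}]=qB^{(q,j)}$ and $X^{-1}B^{(q,j)}X=\omega^jB^{(q,j)}$. These are weighted averages of conjugates by single-cell unitaries. They have the same support and order as the original term, and no larger norm.

An *interaction* $B=\sum_ZB_Z$ has local norm $\|B\|_*=\max_{\mathbf c}\sum_{Z\ni\mathbf c}\|B_Z\|$. In particular $\|\tilde H\|_*\le CK$. For supports of at most $l$ and $l'$ cells,

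$$\|[B,B']\|_*\le2(l+l')\|B\|_*\|B'\|_*.$$

So $m$ nested commutators of interactions with $l\le K$ cost a factor at most $(2K)^m(m+1)!$. Let $V$ be a time-ordered exponential of such an interaction, with integrated local norm $b\le1/(8K)$. Summing the Dyson series gives

$$\|V^{-1}BV-B\|_*\le8Kb\,\|B\|_*.\tag{S1}$$

### B. Construction to all orders below $K$

**Lemma 1.** For constant $\lambda$, or for the ramp (4), there are Hermitian interactions $A_t=\sum_{1\le k<K}\lambda^kA_{t,k}$ and $D_t=\sum_{1\le k<K}\lambda^kD_{t,k}$ with the following properties. The coefficients consist of terms of order $k$, and each term of $D_t$ commutes with $Q$ and $X$. With $Y_t=e^{-iA_t}$ and $a=c/(\Delta K^3)$,

$$\lambda^k\|A_{t,k}\|_*,\ \lambda^k\|D_{t,k}\|_*\le a\epsilon^k,\qquad \big\|U_0\tilde W_tY_t-Y_{t+1}U_0e^{-iD_t}\big\|\le Ca|\Lambda|\epsilon^K.\tag{S2}$$

For constant $\lambda$, $A$ and $D$ do not depend on $t$, and they inherit the translation symmetry of $U$. For the ramp, $Y_0=1$. In the $N$-boson sector, $|\Lambda|$ may be replaced by $N$.

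*Proof.* Replace $\lambda$ by a complex variable $z$, and put $\sigma=t/t_0$ and $\sigma_+=\sigma+z/(\lambda t_0)$. Constant hopping is the case $g\equiv1$. We seek polynomials $A(\sigma,z)$ and $D(\sigma,z)$ for which

$$V(z)=e^{iD(\sigma,z)}\;U_0^{-1}e^{iA(\sigma_+,z)}U_0\;\tilde W(zg(\sigma))\;e^{-iA(\sigma,z)}$$

is $1+O(z^K)$. This product is a time-ordered exponential $V_u$, $0\le u\le4$, of a piecewise generator $B(u,z)$. Hence

$$\Theta(z):=izV^{-1}\partial_zV=\int_0^4V_u^{-1}(z\partial_zB)V_u\,du=z\partial_z\big[A-U_0^{-1}AU_0-D\big](\sigma,z)+F(z).$$

The remainder $F$ has three parts: the hopping $zg\int\tilde H\,du$, the effect of replacing $\sigma$ by $\sigma_+$, and the commutators produced by $V_u$. Its coefficient $F_k$ consists of terms of order $k$ and involves only $A_j,D_j$ with $j<k$. We cancel the coefficient $\Theta_k$ term by term by setting

$$kD_k=F_k^{(0,0)},\qquad kA_k=-\sum_{(q,j)\ne(0,0)}\frac{F_k^{(q,j)}}{1-\omega^je^{2i\phi q}}.\tag{S3}$$

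Both are Hermitian.

By induction, $A_k$ is a polynomial in $g,g',\dots,g^{(k-1)}$ of degree at most $k$, with no constant term. It therefore vanishes at $\sigma=0$ and equals its constant-hopping value at $\sigma=1$, so the two constructions join at $t_0$. Its degree in $\sigma$ is at most $3K^2$.

Markov's inequality states that $\sup_{[0,1]}\|p'\|\le2n^2\sup_{[0,1]}\|p\|$ for a polynomial of degree $n$. It extends to normed spaces by duality. Each $\sigma$ derivative thus costs at most $18K^4$.

Put $\rho=ca/(\Delta K)$, so that $\epsilon=\lambda/\rho$ with $C_0=c^{-2}$. Suppose that $j\|A_j\|_*,\ j\|D_j\|_*\le a\rho^{-j}$ for $j<k$, uniformly in $\sigma\in[0,1]$, and set the higher coefficients to zero. On $|z|=\rho$, Markov's inequality and (S1) bound the three parts of $F$:

$$\|F\|_*\le C\big[\rho K+aK\cdot\rho K^4+K(aK+\rho K)^2\big].$$

Since $\Delta\ge9K^2$, this is at most $a/\Delta$ for small enough $c$. Cauchy's estimate and (S3) close the induction.

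With all coefficients $k<K$ chosen, $\Theta$ is an analytic interaction with a zero of order $K$ at the origin, and $\|\Theta\|_*\le CaK$ on $|z|=\rho$. The Schwarz lemma gives $\|\Theta(z)\|_*\le CaK|z/\rho|^K$. For real $z$, $V$ is unitary, so

$$\|V(\lambda)-1\|\le|\Lambda|\int_0^\lambda\|\Theta(z)\|_*\frac{dz}z\le Ca|\Lambda|\epsilon^K.$$

Finally, a Hermitian term obeys $\pm B_Z\le\|B_Z\|N_Z$, where $N_Z$ counts the bosons in $Z$. In the $N$-boson sector this gives $\|B\|\le N\|B\|_*$. ∎

### C. Removing the cutoff

Let $f$ be an integer-valued function of the configuration, and let $\zeta\ge1$. If $B$ changes $f$ by at most $m$, the maximum principle in $1/\zeta$ gives

$$\|\zeta^fB\zeta^{-f}\|\le\zeta^m\|B\|.\tag{S4}$$

Moreover, if a Hermitian generator is $B'+B''$, with $B'$ Hermitian and commuting with $f$, then

$$\|\zeta^fe^{-i(B'+B'')}\zeta^{-f}\|\le\exp\|\zeta^fB''\zeta^{-f}\|.\tag{S5}$$

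The same holds for time-ordered exponentials, with the exponent integrated over time.

Let $\Xi$ be a unit vector with at most $N$ bosons per site. Apply these bounds with $f=N_b$ and $\zeta=1/\epsilon$. Only terms meeting $b$ contribute, and their weighted norms sum to at most $2aK+C\rho K$. For the partial propagator $\tilde W(u)$ this yields

$$\|\epsilon^{-N_b}\tilde W(u)Y_t\Xi\|\le C\epsilon^{-6N}.\tag{S6}$$

Duhamel's formula now gives

$$\|(W-\tilde W)Y_t\Xi\|\le C\lambda K|\Lambda|\epsilon^{3K-6N}\le Ca|\Lambda|\epsilon^K.$$

For the true Floquet operator we conclude that

$$\|U_tY_t\Xi-Y_{t+1}U_0e^{-iD_t}\Xi\|\le Ca|\Lambda|\epsilon^K.\tag{S7}$$

## S-2. Rigidity of clusters

### A. The first resonance

**Lemma 2.** Let $\eta$ consist of clusters at sites $x_i$ with mutual distances at least $d$. Suppose that $Q(\eta')=Q(\eta)$ and $\operatorname{dist}(\eta,\eta')<\kappa d$. Then $\eta'$ consists of clusters at sites $x_i'$, with

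$$|x_i-x'_i|<d/2,\qquad N\sum_i|x_i-x_i'|\le\operatorname{dist}(\eta,\eta').$$

*Proof.* Fix an optimal way of moving the bosons. Call a final site with $n>0$ bosons *stray* if they travelled at least $nd/2$ in total. Any other occupied final site lies at distance $l<d/2$ from a unique $x_i$, and we assign it to $i$.

Suppose that $f$ of the bosons on an assigned site come from other clusters. The total travel to that site is at least

$$(n-f)l+f(d-l)=fd+(n-2f)l.$$

If $n<2f$, this is at least $nd/2$, which is excluded. So the travel is at least $fd$.

Let $u$ count all such foreign bosons, and let $v$ count the bosons on stray sites. We have shown that $u+v/2<\kappa$.

Let $N+e_i$ bosons end on sites assigned to $i$. The positive $e_i$ sum to at most $u$, and $\sum_i e_i=-v$. Hence $\sum_i e_i^2\le u^2+(u+v)^2$.

Write the sum of squared occupations of the sites assigned to $i$ as $(N+e_i)^2-b_i$. Then $b_i\ge0$, and $b_i\ge2(N+e_i-1)$ if there is more than one such site. Conservation of $\sum_x n_x^2$ gives

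$$2Nv+\sum_ib_i\le\sum_ie_i^2+v^2\le2(u^2+uv+v^2).$$

If $v\ge1$, it follows that $N<\kappa^2/v+3v/4$ with $1\le v<2\kappa$. The right side is convex in $v$. Its endpoint values $\kappa^2+3/4$ and $2\kappa$ are both below $N=\kappa^2+\kappa+1$, a contradiction. So $v=0$.

If some $b_i>0$, then $2(N-u-1)\le2u^2$, which contradicts $u<\kappa$. So all $b_i$ vanish, and conservation of $\sum_x n_x^2$ forces all $e_i=0$.

Each $i$ therefore has exactly one assigned site $x_i'$, holding $N$ bosons. Each of these bosons travelled at least $|x_i-x_i'|$. ∎

The threshold is essentially sharp. For integer $\kappa$, the rearrangement $(N,N,0)\to(N+\kappa,N-\kappa-1,1)$ conserves $Q$ and can be done with total travel $\kappa d+1$.

### B. Leakage from a neighborhood of the pattern

Let $S$ have spacing at least $s$, and put $s'=s-2r>0$. Let $P$ project onto configurations with one cluster within distance $r$ of each site of $S$ and no other bosons. Denote the displacement of cluster $i$ by $d_i$.

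Let $D'$ contain the orders $k<\kappa s'$ of $D$. Then

$$\|D-D'\|\le2a|\Lambda|\epsilon^{\kappa s'}.\tag{S8}$$

By Lemma 2, a term of order $k$ in $D'$ acts on the range of $P$ by moving whole clusters a total distance at most $k/N$. Any cluster that it moves starts inside its support.

Suppose that $\Phi=P\Phi$, that $1\le\zeta\le\epsilon^{-N}/2$, and that $\|\zeta^{d_i}\Phi\|\le C$ for every $i$. We claim that

$$\|(1-P)D'\Phi\|\le Ca|\Lambda|\,\zeta\epsilon^N\,\zeta^{-(r+1)}.\tag{S9}$$

A term of order $k$ on $Z$ can leave the range of $P$ only if $k\ge N$ and some cluster in $Z$ has $d_i\ge r+1-\lfloor k/N\rfloor$. That part of $\Phi$ has norm at most $3|Z|C\zeta^{\lfloor k/N\rfloor-r-1}$. Equation (S9) follows from

$$\sum_Z|Z|\|D_{k,Z}\|\le|\Lambda|\|D_k\|_*,\qquad \sum_{k\ge N}\epsilon^k\zeta^{\lfloor k/N\rfloor}\le4\zeta\epsilon^N.$$

## S-3. Light cone of the kicked dynamics

The interaction is switched off while the bosons hop. This gives a short proof of locality without any bound on occupations.

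**Lemma 3.** Let $O$ act on one cell, with $\|O\|\le1$, and let $1\le T\le\epsilon^{-K/3}$. There is an operator $O_T$ of norm at most $1$, supported within distance $2KT$ of that cell and determined by the drive there, such that

$$|\langle O\rangle_T-\langle O_T\rangle_0|\le Cn_*\epsilon/K.$$

Here $n_*=1+\max_x\|n_x\Psi\|$, and $\Psi$ is the initial state.

*Proof.* We first bound moments. Let $f=e^{-l/T}$, where $l$ is the cell distance from an arbitrary fixed cell. For the one-body hopping matrix $h$, we have $\|f^{-1/2}[h,f]f^{-1/2}\|\le C/T$. Over one period the one-body propagator $w$ therefore obeys $w^\dagger fw\le e^{C/T}f$, and the tensor square of this inequality also holds.

In first quantization, put $M=\sum_if_i+\sum_{i\ne j}f_if_j$. This operator commutes with $U_0$, and its mean grows by at most $e^{2C/T}$ per period. It dominates $n_x^2$ in the chosen cell. Thus $\|n_x\Phi\|\le Cn_*T^2$ for every state $\Phi$ reached within $T$ periods. This remains true if some bonds are switched off for part of the time.

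Now let $O'$, of norm at most $1$, act on a set of cells $Z$. Define $W'$ by deleting the bonds that leave the $2K$-neighborhood of $Z$. Then $W'^\dagger O'W'$ is supported in that neighborhood.

By Duhamel's formula, the mean of $W^\dagger O'W-W'^\dagger O'W'$ is an integral over $u\in[0,1]$ of means of

$$i\sum_{x,y}m_{xy}[\psi_x^\dagger\psi_y,O'],\qquad m=\lambda_t\,w'(h-h')w'^\dagger,$$

taken in states $\Phi$ as above. Here $w'$ is the one-body propagator with deleted bonds, from $u$ to $1$.

Only entries with $x$ or $y$ in $Z$ contribute. Since $h-h'$ is supported at distance at least $2K$ from $Z$, the Dyson series gives $\sum_y|m_{xy}|\le(C\lambda)^{2K}$ for $x\in Z$. Each commutator has mean at most $2\max_x\|(n_x+1)\Phi\|$.

Apply this replacement $T$ times, noting that $U_0$ does not enlarge supports. The total error is at most $Cn_*K^2T^5(C\lambda)^{2K}$. The claim follows from $C\lambda\le\epsilon/K^2$ and $T^5\epsilon^{2K}\le\epsilon$. ∎

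## S-4. One cluster: proof of Theorem 1

### A. Pairing below order $N$

Take $K=3N$ and constant $\lambda$. The cutoff is inactive for $N$ bosons. By Lemma 1, $Y=1+O(\lambda)$ and $Y^\dagger UY=U_0e^{-iD}+O(\lambda^{3N})$, uniformly in $L$.

The one-cluster subspace is the top eigenspace of $Q$, so $D$ preserves it. Since $D$ also commutes with $X$ and with translations, the unperturbed FBS are exact eigenvectors of $U_0e^{-iD}$. In each momentum sector, their $U_0$ eigenvalues are simple and isolated by at least $1/\Delta$. They therefore continue to eigenstates of $U$, with quasienergy errors $O(\lambda^{3N})$.

For $k<N$, the operator $D_k$ cannot move a cluster. It is then a multiple of the identity on this subspace, because $X$ and the translations act transitively on sites. This proves Eq. (3), with $\delta_\ell(\mathbf k)$ the eigenvalues of $D_N$.

Let $\tau_{yx}$ be the matrix element of $D_N$ that moves the cluster from $x$ to $y$. The clock operator $\mathcal Z=N^{-1}\sum_x\omega^{\mu(x)}n_x$ shifts $\ell$ by one. Computing the Hilbert-Schmidt norm of $\mathcal Z^{-1}D_N\mathcal Z-D_N$ in the two bases gives

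$$\Gamma^2=3\sum_{y:\ \mu(y)\ne\mu(x)}|\tau_{yx}|^2.\tag{S10}$$

The limiting envelope of $\langle\mathcal Z\rangle$ is the modulus of the normalized trace of $\mathcal Z^{-1}e^{iuD_N}\mathcal Ze^{-iuD_N}$. Expanding in $u$ gives the expression in the main text.

### B. The coefficient at order $N$

Only $|x-y|=1$ contributes to (S10). Let $|m,j\rangle$ be $X^j$ applied to the state with $N-m$ bosons at $x$ and $m$ at $y$. Define the one-boson amplitudes

$$J_j=\langle y|X^{-j}\Big(\int_0^1H(u)\,du\Big)X^j|x\rangle,\qquad j\in\mathbb Z_3.$$

Write the $\lambda^m$ coefficient of $\langle m,j|Y|0,j\rangle$ as $(-i)^m\sqrt{N!\,m!/(N-m)!}\;v_m(j)$, so that $v_0=1$.

Take the matrix element of $UY\simeq YU_0e^{-iD}$ between $\langle m,j+1|$ and $|0,j\rangle$ at order $\lambda^m$. At this order every hop must go from $R^jx$ to $R^jy$. With $\xi=e^{2i\phi}$ we obtain

$$v_m(j+1)=\xi^{m(N-m)}\sum_{m'=0}^m\frac{J_j^{m-m'}}{(m-m')!}\,v_{m'}(j),\qquad0<m<N.\tag{S11}$$

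At $m=N$, summing over $j$ eliminates $v_N$ and leaves

$$\tau_{yx}=(-i)^{N-1}\frac{N!}3\sum_{j\in\mathbb Z_3}\sum_{m=0}^{N-1}\frac{J_j^{N-m}}{(N-m)!}\,v_m(j).\tag{S12}$$

The recursion (S11) has a unique period-three solution, because $\xi^{3m(N-m)}\ne1$. So $\tau_{yx}$ is a rational function of $\xi$, independent of $L$.

Inside a cell, $\langle\mu|e^{-iuH_0}|\nu\rangle=\chi(u+\nu-\mu)$, where $\chi(u)=\frac13(1+2\cos\frac{2\pi u}3)$. Hence

$$\langle\mathbf c+\mathbf e_\mu,\mu'|\int_0^1H\,du\,|\mathbf c+\mathbf e_\nu,\nu'\rangle=if_{\mu\nu}I_{\mu'-\mu,\,\nu'-\nu},\qquad I_{pq}=\phi_1\int_0^1\chi(u+p)\chi(u+q)\,du.$$

Direct integration gives

$$I_{02}=\tfrac13,\qquad I_{01}=I_{12}=-\tfrac16,\qquad I_{00}+I_{11}+I_{22}=\phi_1.\tag{S13}$$

For $x=(\mathbf 0,1)$ and $y=(\mathbf e_1,0)$, it follows that

$$(J_0,J_1,J_2)=i\big(-\tfrac16,\ \tfrac13e^{i(\theta_1-\theta_2)},\ -\tfrac16e^{i(\theta_1-\theta_0)}\big).$$

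As $\xi\to0$, all $v_m$ with $0<m<N$ vanish. Then $|\tau_{yx}|\to\frac13|\sum_jJ_j^N|\ge\frac13(3^{-N}-2\cdot6^{-N})>0$. The rational function is therefore nonzero and has finitely many zeros.

If $\phi$ and the $\theta_\mu$ are rational, write them as integer multiples of a rational number $b$ with the sign of $\phi$. Then $\tau_{yx}$ is a rational function of $e^{ib}$ over $\mathbb Q(i)$. Its lowest Laurent coefficient comes from $m=0$ in (S12). It is proportional to a nonempty partial sum of $(-\frac16)^N,(\frac13)^N,(-\frac16)^N$, and no such sum vanishes for $N\ge2$. Since $e^{ib}$ is transcendental by Lindemann's theorem, $\tau_{yx}\ne0$. ∎

## S-5. Arbitrary patterns: proof of Theorem 2

Fix a time $T$. We may assume that $T\ge2$ and $\delta:=T\epsilon^\alpha\le1$, since the other cases are immediate.

Let $\Lambda$ be the ball of radius $2KT$ around $x$. Apply Lemma 3 to the projector onto $n_{R^Tx}=N$, both on the torus and on $\Lambda$. The operator $O_T$ and the initial state on its support are the same in both systems. Up to an error $C\epsilon$, it therefore suffices to work on $\Lambda$, where $a|\Lambda|\le CT^2$.

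Define $\Phi_0=|S\cap\Lambda\rangle$ and $\Phi_{t+1}=e^{-iPD_t'P}\Phi_t$, and put $\zeta=1/(T\epsilon^N)\ge1$. Decompose $PD'_tP$ into blocks according to the position of cluster $i$. By Sec. S-2B, a block that moves it a distance $m\ge1$ has norm at most $2a\epsilon^{Nm}$. There are at most $20m$ sites at that distance.

By the Schur test, the off-diagonal blocks conjugated by $\zeta^{d_i}$ have total norm at most

$$2a\sum_{m\ge1}20m\,(\zeta\epsilon^N)^m\le Ca/T.$$

Equation (S5) then gives $\|\zeta^{d_i}\Phi_t\|\le C$ for all $i$ and all $t\le T$, including intermediate times.

We can now sum (S7), (S8) and (S9) over $T$ periods, using $Y_0=1$ and $[D_t,U_0]=0$. The true state differs in norm from $Y_TU_0^T\Phi_T$ by at most

$$CT^2\big[T\epsilon^{3N}+T\epsilon^{\kappa s'}+(T\epsilon^N)^{r+1}\big]\le C\delta^3.$$

In $\Phi_T$, the cluster at $x$ has moved with probability at most $C\zeta^{-2}\le C\delta^2$. Conjugation by $Y_T$ changes a single-site projector by at most $2\|A_T\|_*\le C\epsilon$. Adding these errors proves Eq. (5). ∎

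## S-6. The pinned crystal: proof of Theorem 3

Constants may now depend on $N,s,\phi,\theta$, but not on $L$ or $\lambda$. Use constant hopping, and take

$$r=\lfloor5s\kappa/N\rfloor,\qquad K=3N+\lceil\kappa s\rceil.$$

Since $\sqrt N-1\le\kappa<\sqrt N$ and $N\ge400$, we have

$$r\le s/4,\qquad 2s<\min\{N,\kappa s'\},\qquad \kappa s'\ge3\beta.$$

For $\eta$ in the range of $P$, put $E_\eta=\langle\eta|D'|\eta\rangle$.

### A. Every small rearrangement is detuned

**Lemma 4.** For almost every $(\phi,\theta)$, the following holds. If $\eta$ is in the range of $P$ and $1\le\sum_id_i(\eta)\le r$, then the polynomial $E_\eta-E_S$ in $\lambda$ has a nonzero coefficient of order at most $2s$.

*Proof.* By (S3), each coefficient is rational in $e^{2i\phi}$ and is a Laurent polynomial in the $e^{i\theta_\mu}$. There are countably many pairs $(L,\eta)$. It therefore suffices to show, for each pair, that some coefficient is not identically zero. We do so at $\theta=0$ as $\phi\to0$.

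*Reduction to a static problem.* By Lemma 2, no product of at most $2s$ hops connects $\eta$ to another configuration with the same $Q$. Through order $2s$, the vector $Y|\eta\rangle$ is therefore an eigenvector of $U^3$ with eigenvalue $e^{-3i(2\phi Q(\eta)+E_\eta)}$. To that order it has no component along other configurations with the same $Q$.

On the fixed torus, put $\lambda=2\phi z$. Then

$$U^3=\exp\big(-6i\phi\,[Q+z\bar H+O(\phi z)]\big),\qquad \bar H=\frac13\sum_{j\in\mathbb Z_3}X^{-j}\Big(\int_0^1H\,du\Big)X^j,$$

with a remainder analytic in $(\phi,z)$.

The coefficients of $E_\eta/2\phi$ through $z^{2s}$ are thus fixed by the nondegenerate Rayleigh-Schrödinger recursion for the operator in brackets. Its denominators are nonzero integers. As $\phi\to0$, these coefficients tend to those of $Q+z\bar H$.

By (S13), a hop of $\bar H$ by $\mathbf e_\mu-\mathbf e_\nu$ has amplitude $if_{\mu\nu}\phi_1/3$ and changes the sublattice by $\mu-\nu$. So $\bar H$ describes three decoupled triangular lattices, each with one site per cell. Since $3$ divides $s$, all of $S$ lies in one of them. We rescale the hopping to unit modulus. All shortest paths between two given sites use the same set of steps, so they carry the same phase.

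*The pair energy.* Treat the amplitudes of directed bonds as independent variables. By the linked-cluster theorem [14], only monomials that form connected closed walks contribute to the energy.

Suppose that clusters in the same triangular lattice are at mutual distances at least $d$, where $2\le d\le s$. Below order $2d$, the energy equals that of isolated clusters. At order $2d$, each pair $A,B$ in the same lattice at distance $d$ adds an energy $v$.

Let $G$ count the shortest paths from $A$ to $B$, and let $G_y$ count those through an interior site $y$. Put $\Omega=N-1$. We claim that

$$v=-2N^2\Omega^{1-2d}\Big[(N-d+1)G^2-\frac2{2N-3}\sum_yG_y^2\Big].\tag{S14}$$

A static pair energy for chains was studied in Ref. [8]. Here is a direct derivation of (S14).

A closed walk of length $2d$ through $A$ and $B$ leaves each of them once. Subtracting $N-1$ bosons from each therefore gives a two-boson problem. It has potential $\Omega$ on $A$ and $B$, and hopping of modulus $\sqrt N$ into and out of them.

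This problem differs from free bosons in two ways. Each doubly occupied state has extra energy $1$. Also, the amplitude for doubly occupying $A$ or $B$ is $\sqrt{N+1}$ rather than $\sqrt{2N}$. A doubly occupied state is first reached after $d$ hops, so it contributes exactly its squared order-$d$ matrix element divided by its energy denominator.

For free bosons, detune the two potentials to $\Omega_A\ne\Omega_B$. Adding the two one-particle levels, the walks through both sites contribute

$$v_0=N^2G^2\,\frac{\Omega_A^{2-2d}-\Omega_B^{2-2d}}{\Omega_A-\Omega_B}\ \longrightarrow\ -(2d-2)N^2G^2\Omega^{1-2d}.$$

Three corrections turn $v_0$ into $v$.

1. Double occupation of $A$ or $B$ contributes $2v_0$ in the free problem. It must be replaced by $-2N(N+1)G^2\Omega^{2-2d}$.
2. The free wavefunction for two bosons at $y$ has modulus $\sqrt2NG_y\Omega^{-d}$, and the matrix element is $2\Omega$ times this. Changing the denominator from $2\Omega$ to $2\Omega-1$ adds $4N^2G_y^2\Omega^{1-2d}/(2N-3)$.
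3. The same walks contribute $2NG^2\Omega^{1-2d}$ to the two isolated clusters. This must be subtracted.

The sum is (S14).

We have $\sum_yG_y^2\le(d-1)G^2$, with equality when $G=1$, that is, for a pair along a lattice axis. Since $d\le N/5$, it follows that $v\le G^2v_{\rm ax}(d)<0$, where $v_{\rm ax}$ is the axial value. A pair off the axes has $G\ge d$.

*Comparison with the crystal.* In $S$, each cluster has six axial partners at distance $s$ and no other partner within that distance. Consider the pairs of $\eta$ that lie in the same triangular lattice. There are three cases.

- Some pair is closer than $s$. If $d$ is the smallest distance, the coefficient of order $2d$ in $E_\eta-E_S$ is negative.
- No pair is closer than $s$, but some pair at distance $s$ is off axis. At order $2s$ it contributes at most $-s^2|v_{\rm ax}|$. At most $6r<s^2$ original pairs are lost, so the coefficient is again negative.
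- No pair is closer than $s$, and all pairs at distance $s$ are axial. Every cluster then has at most six partners, and an unmoved neighbor of a moved cluster has at most five. The coefficient of order $2s$ is positive. ∎

### B. Removing the tunneling

Put $\gamma=\lambda^{N/5}$. The range of $P$ is a tensor product of finite position spaces, one for each cluster. On it,

$$h:=PD'P=h_0+\sum_{m\ge1}h_m$$

is a finite-range interaction. Here $h_0$ is diagonal, while $h_m$ moves clusters a total distance $m$ and has local norm $O(\gamma^{5m})$.

We construct an anti-Hermitian finite-range interaction $B=\sum_{m=1}^rB_m$. Give $h_m$ and $B_m$ degree $m$. Write the degree-$m$ part of $e^{-B}he^B$ as $[h_0,B_m]+F_m$. Then $F_m=\sum_ZF_{m,Z}$ involves only the $B_j$ with $j<m$, and it moves clusters a total distance at most $m$.

Expand $F_{m,Z}|S\rangle=\sum_\eta f_{\eta,Z}|\eta\rangle$, and set

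$$B_m=\sum_Z\sum_{\eta\ne S}\frac{f_{\eta,Z}}{E_S-E_\eta}\,|\eta\rangle\langle S|_Z-\text{h.c.}$$

Here $|\eta\rangle\langle S|_Z$ acts only on the radius-$r$ neighborhoods of the clusters in $Z$. With this choice, $([h_0,B_m]+F_m)|S\rangle$ is a real multiple of $|S\rangle$.

Up to translation, only finitely many rearrangements occur, and their energy differences do not depend on $L\ge L_0$. Lemma 4 therefore gives $|E_S-E_\eta|\ge c\lambda^{2s}\ge c\gamma^2$ for small $\lambda$.

By induction,

$$\|F_m\|_*=O(\gamma^{m+4}),\qquad\|B_m\|_*=O(\gamma^{m+2}).$$

Indeed, every contribution to $F_m$ contains either some $h_j$ with $j\ge1$, which is $O(\gamma^{j+4})$, or at least two factors of $B$.

Expand $e^{-B}he^B$ through $r$ commutators, using Taylor's formula with remainder. For $\Phi=e^B|S\rangle$ and some real $E'$, this gives

$$\|(h-E')\Phi\|\le CL^2\gamma^{r+1}.$$

Equations (S4) and (S5) give $\|\gamma^{-d_i}\Phi\|\le C$, so (S9) applies with $\zeta=1/\gamma$. Also $\gamma^{r+1}\le\lambda^{\kappa s}\le\lambda^{3\beta}$. Together with (S8), this yields $\|(D-E')\Phi\|\le CL^2\lambda^{3\beta}$.

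Put $E=E'+2\phi Q(S)$. Since $D$ commutes with $X$, Eq. (S7) gives

$$\|UYX^j\Phi-e^{-iE}YX^{j+1}\Phi\|\le CL^2\lambda^{3\beta},\qquad j\in\mathbb Z_3.\tag{S15}$$

The vectors $\sum_j\omega^{j\ell}X^j\Phi$ have distinct $X$ eigenvalues, so they are orthogonal. Their norms are $\sqrt3+O(\gamma)$, because the position of any one cluster distinguishes the three vectors $X^j\Phi$ up to $O(\gamma)$. Normalizing them and applying $Y$ proves part (b).

### C. Thermodynamic limit

Take the initial state $Ye^B|S\rangle$. Iterating (S15) gives

$$1-p_x(t)\le C\lambda+CtL^2\lambda^{3\beta}.\tag{S16}$$

It remains to remove the dependence on $L$. We may assume that $1\le t\le\lambda^{-\beta}$. Put $T=\max\{t,\lceil1/\lambda\rceil\}$, and let $L'$ be the least multiple of $s$ above $10KT$. If $L\le L'$, Eq. (S16) already gives Eq. (6).

Otherwise, compare the tori of sizes $L$ and $L'$. By (S6), both initial states have $n_*\le C$. Lemma 3 therefore replaces the observable, on both tori, by the same operator supported in a ball of radius $2KT$. The error is $O(\lambda)$.

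The interactions $A$ and $B$ are bounded and have finite range, and their terms near this ball are the same on both tori. We use the Lieb-Robinson bound in the following form [15]. Under unit-time evolution by a bounded finite-range interaction, dropping the terms farther than $l$ from the support $Z$ of an observable changes it by at most $C|Z|e^{-cl}$ times its norm.

Apply this to $A$ and then to $B$, with $l=KT$. The two expectations differ by at most $CT^2e^{-cT}=O(\lambda)$. So $L$ may be replaced by $L'$ in (S16). Finally,

$$tL'^2\lambda^{3\beta}\le C(T\lambda^\beta)^3\le C\big[\lambda+(t\lambda^\beta)^3\big],$$

which proves part (a). ∎
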